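\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\gc}{\mathfrak c}
\newcommand{\ben}{\mathbb N}
\newcommand{\ber}{\mathbb R}
\newcommand{\beq}{\mathbb Q}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{Pairwise sums and nearest neighbours\\ in colourings of the reals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
How large can a set of reals be if all of its pairwise sums are to have the
same colour? Hindman, Leader and Strauss found a $2$-colouring of $\ber$ for
which no such set has the size of the continuum, and which works for $k$-wise
sums as well, for every $k\geq 2$. We give a very short proof of their theorem.
It follows a single point of each Hamel support, needs no $\Delta$-system, and
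treats all $k$ alike. We also shorten the proof of their companion theorem on
infinite sumsets, using fewer colours.
\end{abstract}

\section{Introduction}

Ramsey's theorem fails for uncountable sets of reals. Sierpi\'nski \cite{S}
showed this by colouring a pair according to whether a fixed well-ordering
lists it in increasing order. It is harder to produce such a failure when the
colour of $\{x,y\}$ may depend only on $x+y$, since a sum does not determine its
summands. The main theorem of Hindman, Leader and Strauss
\cite[Theorem 3.2]{HLS} does this for sets of size $\gc=|\ber|$, and hence,
under the Continuum Hypothesis (CH), for all uncountable sets. Our aim is to
give a simpler proof.

The proof in \cite{HLS} expands each real in a well-ordered Hamel basis, takes
the last element of its support, and records the parity of the position of that
element in a second, real, ordering. To compute this position for a sum one
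must control the whole of each support. So the given set is thinned until the
supports have the same size, are separated by the same rationals, have their
last element in the same position, form a $\Delta$-system, and have
coefficients of fixed sign on its root. Sums of more than two terms need a
further argument.

Stronger theorems have since been proved. Komj\'ath \cite{Ko} and,
independently, Soukup and Weiss \cite{SW} dealt with all uncountable sets
without CH. As we recall their arguments, they apply Sierpi\'nski's colouring to
a closest pair of points in the support. That pair may occur anywhere in the
support, so again one passes to a $\Delta$-system and controls every coordinate.
Fern\'andez-Bret\'on and Rinot \cite{FBR} obtained infinitely many colours for
sets of size $\gc$, and Feldman and Rinot \cite{FR} developed general principles
for extracting a pair from a support.

We take the last element of the support from \cite{HLS}, and the idea of using
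two close points from \cite{Ko,SW}. The simplification comes from tying these
together: we ask only \emph{on which side of the last element its nearest
neighbour lies}. Then all that matters about the rest of the support is that it
keeps away from one short interval. Its size, its arrangement and any
cancellation in it are irrelevant, and one use of the pigeonhole principle
replaces all of the thinning listed above.

We work in ZFC, and use the notation of \cite{HLS} for sums.

\begin{definition}
Let $X$ be a subset of an abelian group and let $k\in\ben$. Then $FS_k(X)$ is
the set of sums of $k$ distinct members of $X$, and $kX$ is the set of sums of
$k$ members of $X$ with repetition allowed.
\end{definition}

Section 2 contains the entire proof of the main theorem. Section 3, which is
independent of it, treats the other principal colouring theorem of \cite{HLS}:
if $\gc<\omega_\omega$, then for each $k\geq2$ some finite colouring of $\ber$
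has no infinite $X$ with $kX$ monochromatic. (The assumption on $\gc$ cannot be
dropped; see \cite{KLR,Z}.) We do not consider the positive results of
\cite{HLS} on Baire and measurable colourings.

\section{Preventing $FS_k(X)$ of size $\gc$ in $\ber$}

We begin with the observation behind Sierpi\'nski's colouring.

\begin{lemma}\label{sier}
A subset of $\ber$ that is well-ordered by $<$ or by $>$ is countable.
\end{lemma}

\begin{proof}
Every element, with at most one exception, has a successor. The open intervals
between elements and their successors are disjoint, and each contains a
rational.
\end{proof}

Fix a basis $B\subseteq\ber$ for $\ber$ over $\beq$, and a well-ordering $\prec$
of $B$ of order type $\gc$. The symbol $<$, and all distances, refer to the real
line.

\begin{definition}
For $z\in\ber$, let $S(z)$ be the finite set of members of $B$ that have nonzero
coefficient in $z$.
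\begin{itemize}
\item[(a)] If $z\neq0$, then $t(z)$ is the $\prec$-last member of $S(z)$.
\item[(b)] If $|S(z)|\geq2$, then $n(z)$ is the member of
$S(z)\setminus\{t(z)\}$ nearest to $t(z)$.
\end{itemize}
\end{definition}

There are no ties in (b), because no member of $B$ is the average of two others.

\begin{theorem}[{\cite[Theorem 3.2]{HLS}}]\label{main}
The reals can be coloured red and blue in such a way that $FS_k(X)$ contains
both colours whenever $k\geq2$, $X\subseteq\ber$ and $|X|=\gc$.
\end{theorem}

\begin{proof}
Colour $z$ red if $|S(z)|\geq2$ and $n(z)<t(z)$, and blue otherwise.

Given $k$ and $X$, let $v$ be the sum of $k-2$ distinct members of $X$ (so $v=0$
if $k=2$), and let $Y$ consist of the remaining nonzero members of $X$. A proper
initial segment of $(B,\prec)$ spans fewer than $\gc$ reals, so $t[Y]$ is
unbounded in $(B,\prec)$. Since $\gc$ has uncountable cofinality, uncountably
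many $a\in t[Y]$ come after every member of $S(v)$.

For each such $a$, pick $x_a\in Y$ with $t(x_a)=a$. Pick also an open interval
$I_a\ni a$ with rational endpoints, so short that
\begin{equation}\label{far}
\operatorname{dist}(s,I_a)>\operatorname{length}(I_a)
\quad\hbox{for all } s\in\big(S(v)\cup S(x_a)\big)\setminus\{a\}.
\end{equation}
There are only countably many such intervals, so $I_a$ is the same interval $I$
for all $a$ in some uncountable set $T$.

Let $a\prec b$ be in $T$, and put $z=v+x_a+x_b\in FS_k(X)$. The sets $S(v)$,
$S(x_a)$ and $S(x_b)$ meet $I$ in $\emptyset$, $\{a\}$ and $\{b\}$ respectively.
So neither $a$ nor $b$ cancels, and
$$\{a,b\}\subseteq S(z)\subseteq S(v)\cup S(x_a)\cup S(x_b).$$
The $\prec$-last member of this union is $b$, so $t(z)=b$. By (\ref{far}), its
members other than $a$ and $b$ are all further from $b$ than $a$ is, so
$n(z)=a$. Thus $z$ is red if and only if $a<b$.

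If $FS_k(X)$ were monochromatic, then $\prec$ would therefore coincide on $T$
with $<$ or with $>$. This contradicts Lemma \ref{sier}.
\end{proof}

Note that, like the colouring in \cite{HLS}, this one does not give the
strengthening in \cite{Ko,SW}, and essentially the same example shows why. If
$\gc>\omega_1$, then some $b\in B$ has an uncountable set $A$ of
$\prec$-predecessors all lying on one side of it, and $FS_k(b+A)$ is
monochromatic.

\section{Preventing infinite $kX$ in rational vector spaces}

Throughout this section $k\geq2$ is fixed, and
$G(\kappa)=\bigoplus_{\sigma<\kappa}\beq$.

\begin{definition}
A colouring of a rational vector space is \emph{separating} if there is no
infinite set $X$ for which $FS_k(X)\cup\{kx:x\in X\}$ is monochromatic.
\end{definition}

Most of the work in \cite[Section 2]{HLS} goes into the spaces $\beq^m$, which
are handled by partial fractions and four cases. We go directly to $G(\omega)$,
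replacing the analysis of primes by a chain of lattices. As in \cite{HLS}, we
use the logarithm of a norm, together with the following standard fact (see
Kat\v etov \cite{Ka}).

\begin{lemma}\label{three}
For any function $f:A\to A$ there is a $3$-colouring of $A$ that gives $a$ and
$f(a)$ different colours whenever $f(a)\neq a$.
\end{lemma}

\begin{proof}
Join $a$ to $f(a)$ whenever they differ. A nonempty finite subgraph has no more
edges than vertices, so it has a vertex of degree at most $2$. By induction all
finite subgraphs are $3$-colourable, and by compactness so is the whole graph.
\end{proof}

\begin{theorem}\label{countable}
There is a separating colouring of $G(\omega)$ with at most $18$ colours.
\end{theorem}

\begin{proof}
Let $d=k(k-1)$. For $m\geq1$, let $L_m$ be the group of vectors supported on the
first $m$ coordinates whose entries are integer multiples of $1/(d^m m!)$. For
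$m\leq0$, let $L_m=\{0\}$. These groups increase to $G(\omega)$, and $dx\in L_m$
implies $x\in L_{m+1}$. Define the \emph{level} of $x\neq0$ to be the least $m$
with $x\in L_m$. If $x$ has level $m$, then $dx\notin L_{m-2}$, and so
\begin{equation}\label{drop}
kx\notin L_{m-2}\quad\hbox{and}\quad kx-x\notin L_{m-2}.
\end{equation}

Let $\nu_m$ be the colouring given by Lemma \ref{three} for multiplication by
$k$ on $G(\omega)/L_{m-2}$, and let $\|x\|=\sum_i|x_i|$. Give a vector $x$ of
level $m$ the colour
$$\Big(m\bmod 2,\ \ \nu_m(x+L_{m-2}),\ \
\big\lfloor\tfrac32\log_k\|x\|\big\rfloor\bmod 3\Big),$$
and give $0$ any one of these colours. Let $X$ be infinite, let $u$ be the sum
of $k-1$ distinct members of $X$, and let $Y$ consist of the remaining nonzero
members. It suffices to find $x\in Y$ such that $x+u$ and $kx$ have different
colours.

Suppose first that the levels in $Y$ are unbounded. Pick $x\in Y$ whose level
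$m$ is so large that $u\in L_{m-2}$. Then $x+u$ has level $m$ and lies in
$x+L_{m-2}$. By (\ref{drop}), $kx$ lies in a different coset of $L_{m-2}$ and
has level $m-1$ or $m$. If its level is $m-1$, then the two colours differ in
the first entry. If its level is $m$, then they differ in the second, by the
choice of $\nu_m$.

Otherwise $Y$ is contained in some $L_m$. Bounded subsets of $L_m$ are finite,
so $\|x\|$ is unbounded on $Y$. As $\|x\|\to\infty$,
$$\tfrac32\log_k\|kx\|-\tfrac32\log_k\|x+u\|\to\tfrac32 .$$
Hence for some $x\in Y$ the integer parts of these two terms differ by $1$ or
$2$, and the colours differ in the third entry.
\end{proof}

We now obtain \cite[Theorem 2.8]{HLS}, with $18\cdot2^n$ colours in place of
$144\cdot2^n$. The induction step is the argument of \cite[Lemma 2.7]{HLS},
which we include for completeness.

\begin{theorem}\label{step}
For each $n<\omega$ there is a separating colouring of $G(\omega_n)$ with at
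most $18\cdot2^n$ colours. In particular, if $\gc<\omega_\omega$, then $\ber$
has a finite colouring for which no infinite $X$ has $kX$ monochromatic.
\end{theorem}

\begin{proof}
The case $n=0$ is Theorem \ref{countable}. Assume the result for $n$. For
$\alpha<\omega_{n+1}$, the space of vectors in $G(\omega_{n+1})$ that vanish
beyond coordinate $\alpha$ embeds in $G(\omega_n)$, so it has a separating
colouring $\gamma_\alpha$ with values in $\{1,\ldots,18\cdot2^n\}$. For
$x\neq0$, let $\mu(x)$ be the index of its last nonzero entry and let $\eta(x)$
be that entry. Give $x$ the colour
$$\big(\gamma_{\mu(x)}(x),\ \lfloor\log_k|\eta(x)|\rfloor\bmod2\big),$$
and give $0$ any one of these colours.

Let $X$ be infinite; we may assume that $0\notin X$. If $\mu[X]$ is infinite,
pick $x_1,\ldots,x_k\in X$ with $\mu(x_1)<\cdots<\mu(x_k)$. Then
$\eta(kx_k)=k\,\eta(x_1+\cdots+x_k)$, so the colours of $kx_k$ and
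$x_1+\cdots+x_k$ differ in the second entry. If $\mu[X]$ is finite, take an
infinite $Y\subseteq X$ on which $\mu$ has a constant value $\alpha$ and $\eta$
has constant sign. Then $\mu$ equals $\alpha$ throughout
$FS_k(Y)\cup\{kx:x\in Y\}$, and $\gamma_\alpha$ is not constant on this set.

The last assertion follows because $\ber\cong G(\gc)$ and $kX$ contains
$FS_k(X)\cup\{kx:x\in X\}$.
\end{proof}

We have no reason to think that $18$ is best possible.

\begin{question}
What is the least number of colours in a separating colouring of $G(\omega)$?
\end{question}

\end{document}
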